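# Topological twin buildings for all Kac–Moody groups over local fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartnick, Köhl and Mars proved that a two-spherical, simply connected, split Kac–Moody group over a local field has a strong topological twin building. We remove the first two hypotheses and weaken the third to "almost split". No symmetrizability is needed. The result follows from a necessary and sufficient criterion for groups with an RGD system. We also show that compatible algebraic topologies on the rank two residues of a two-spherical Moufang twin building always extend to a strong twin building topology.

## 1. Introduction

### Known results

Let $G$ be a split Kac–Moody group over a local field, with its Kac–Peterson topology. Give the halves $\Delta_\pm=G/B_\pm$ of its twin building the quotient topology. Kac and Peterson [KP, §4G] announced, without proof, that the multiplication map
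$$m\colon U_-\times T\times U_+\to G$$
is an open embedding. Kramer [Kr] introduced topological twin buildings and constructed them for loop groups. The best general results I know of are these.

* Hartnick, Köhl and Mars [HKM, Theorem 1] proved that $\Delta$ is a strong topological twin building if $G$ is **two-spherical and simply connected**. They need two-sphericity to prove, with an argument of Mühlherr, that $m$ is open. They deduce that split topological Moufang foundations whose diagram is a tree are integrable.
* Grüning and Köhl [HK, Appendix B], in a paper on split real groups, extended the results on $m$ and $\Delta$ to the **symmetrizable** case.

The later work [KV] on complex and almost split real groups also assumes symmetrizability. Bouthier and Vasserot [BV] prove that $G\to G/B$ is Zariski locally trivial for an ind-scheme structure on $G$, which is a different structure from the Kac–Peterson topology.

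### New results

Let $G$ be a group with an RGD system of type $(W,S)$, with $S$ finite and non-empty. Write $U_{\pm s}$ for the root groups of $\pm\alpha_s$, and put $L_s=\langle T,U_s,U_{-s}\rangle$. A *rank one topology* is a choice of $k_\omega$ group topologies on the $L_s$ such that:

* **(R1)** they all induce the same topology on $T$;
* **(R2)** multiplication $U_{-s}\times T\times U_s\to L_s$ is an open embedding;
* **(R3)** $L_s=C_sTU_s$ for some compact set $C_s\subseteq L_s$.

The *Kac–Peterson (KP) topology* is the finest topology on $G$ for which all product maps $L_{s_1}\times\dots\times L_{s_n}\to G$ are continuous. In a split or almost split Kac–Moody group over a local field, the $L_s$ are reductive groups, and we give them their analytic topologies. In the split case this gives the topology of [KP, HKM]; see §5.

**Theorem A.** *Let $F$ be any local field. Let $G$ be a split Kac–Moody group over $F$, with arbitrary generalized Cartan matrix and root datum, or more generally the group of $F$-points of an almost split Kac–Moody group. Give $G$ the KP topology.*

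1. *$G$ is a $k_\omega$ topological group, and $m$ is an open embedding.*
2. *The twin building of $G$ is a strong topological twin building. Moreover, co-projections are jointly continuous at every fixed codistance (axiom (TTB2++) of [HKM]).*
3. *If $F$ is non-archimedean, then $G$ is totally disconnected. If $F$ is archimedean, then $\Delta_\pm$ are connected, and so is $G$ whenever it is generated by its root groups.*

Theorem A rests on the following criterion.

**Theorem B.** *Let $G$ have an RGD system with a rank one topology. For the KP topology, the following are equivalent.*

* *(a) $B_+$ and $B_-$ are closed.*
* *(b) $G$ is a $k_\omega$ topological group and $m$ is an open embedding.*
* *(c) $\Delta$ is a strong topological twin building.*

*If they hold, then (TTB2++) and (TTB7) hold, parabolic subgroups are closed, and $G$ induces the given topology on $T$. Also, the map $g\mapsto(gB_+,gB_-)$ onto the space of opposite pairs has continuous local sections.*

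Call a topological generalized polygon *algebraic* if it is the building of an absolutely simple algebraic group of relative rank two over a local field, with its natural topology. By [GKK, GKMW] these are exactly the infinite compact Moufang polygons. Our proofs do not use that classification.

**Theorem C.** *Let $\Delta$ be the twin building of a two-spherical RGD system whose diagram has no isolated nodes. Suppose that each irreducible rank two residue through the base chamber $c_+$ is topologized as an algebraic polygon, and that these topologies agree on the panels through $c_+$. Then they extend to a unique strong twin building topology on $\Delta$. This topology satisfies (TTB2++).*

So a topological Moufang foundation with infinite panels is integrable as soon as the underlying abstract foundation comes from a Moufang twin building. It need not be split, and its diagram may contain cycles.

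There are two further consequences. Let $G_n$ be the set of elements that move each of the two base chambers by a gallery distance of at most $n$.

**Corollary D.** *Let $G$ have an RGD system with a rank one topology. Let $\tau$ be any group topology on $G$ for which the maps $L_s\to G$ are continuous, $T\to G$ is an embedding, and $B_\pm$ are closed. Then $\tau$ agrees with the KP topology on every $G_n$, and the KP topology is $\varinjlim(G_n,\tau)$.*

**Corollary E.** *Let $G$ be any split Kac–Moody group over $\mathbb R$ or $\mathbb C$. The Iwasawa map $K\times A\times U_+\to G$ is a homeomorphism, and $U_+$ is contractible. Hence $K\hookrightarrow G$ is a homotopy equivalence.*

For topological Iwasawa decompositions in the two-spherical or symmetrizable setting, see [FHHK, HK, KV]. A weak homotopy equivalence in the symmetrizable real case is proved in [HK].

The main new step is Proposition 3.2. It applies the classical method for proving Iwahori factorizations (compare [BrT, §6.4]) to a group of germs of maps into $G$.

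## 2. Preliminaries

### RGD systems

We use the definitions of [AB, Chapter 8]. Let $c_\pm$ be the base chambers, $P_s(c)$ the $s$-panel of $c$, and $Q_J^\pm=B_\pm W_JB_\pm$. Choose $\dot s\in\langle U_s,U_{-s}\rangle$ representing $s$. It normalizes $T$ and interchanges $U_s$ and $U_{-s}$. The following facts are standard; see [AB, Chapter 8] and, for the Levi decomposition, [Ré, 6.2.2].

* **(G1)** The $L_s$ generate $G$, and $G$ is transitive on opposite pairs in $\Delta_+\times\Delta_-$. We have $B_+\cap B_-=T$, and $m$ is injective. The chamber $gc_+$ is opposite $c_-$ exactly when $g\in\Omega:=U_-TU_+$.
* **(G2)** $U_\pm=U_{\pm s}\ltimes V_{\pm s}$, where $V_{\pm s}=U_\pm\cap\dot sU_\pm\dot s^{-1}$. The group $V_{\pm s}$ is normalized by $L_s$ and fixes $P_s(c_\pm)$ pointwise.
* **(G3)** $L_s=Q_s^+\cap Q_s^-$ acts transitively on $P_s(c_\pm)$, and the stabilizer of $c_\pm$ in $L_s$ is $TU_{\pm s}$. The group $U_{\pm s}$ is simply transitive on $P_s(c_\pm)\setminus\{c_\pm\}$.

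Conjugation by $\dot s$ shows that (R2) and (R3) also hold with the signs exchanged.

### Topological twin buildings

Let $E_{\le w}(c)$ be the set of chambers at Weyl distance at most $w$ from $c$, in the Bruhat order. Let $\Delta_w$ be the set of pairs at codistance $w$. Let $\mathcal V_s^\pm$ be the set of residues of type $S\setminus\{s\}$, with the quotient topology. According to [HKM, §3], $\Delta$ is a *strong topological twin building* if the following hold.

* **(TTB1), (TTB1+)** The spaces $\Delta_\pm$ and $\mathcal V^\pm_s$ are Hausdorff.
* **(TTB2+)** For each $s$, the map $(c,d)\mapsto\operatorname{proj}^*_{P_s(c)}(d)$ is continuous on $\Delta_1$.
* **(TTB3)** $\Delta_\pm=\varinjlim E_{\le w}(c_\pm)$.
* **(TTB4)** Panels are compact.
* **(TTB5)** $\Delta_1$ is open.
* **(TTB6)** The maps $\Delta_\pm\to\mathcal V_s^\pm$ are open.

Axiom (TTB2++) requires the continuity in (TTB2+) on every $\Delta_w$. Axiom (TTB7) says that $\Delta_\pm\to\prod_s\mathcal V_s^\pm$ is an embedding. Unlike [HKM], we allow isolated nodes, except in Theorem C.

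### Word topologies

A $k_\omega$ space is the direct limit of an increasing sequence of compact Hausdorff spaces. Such spaces are Hausdorff, and they include all $\sigma$-compact locally compact Hausdorff spaces. The class is stable under closed subspaces, countable sums and finite products, and these direct limits commute with finite products [FT].

A compact Hausdorff space modulo a closed equivalence relation is compact Hausdorff. It follows that if $R$ is a closed equivalence relation on a $k_\omega$ space $Z$, then $Z/R$ is $k_\omega$ and $Z^2\to(Z/R)^2$ is a quotient map.

Suppose $G$ is generated by finitely many subgroups $Y_i$, each with a $k_\omega$ group topology. Let $Z$ be the sum of all products $Y_{i_1}\times\dots\times Y_{i_n}$. The *word topology* is the quotient topology for the product map $p\colon Z\to G$. The KP topology is the word topology of the $L_s$.

Call a map from a topological space to $G$ *elementary* if it is a finite pointwise product of continuous maps into the $Y_i$. Elementary maps on a given space form a group containing the constants. A subset of $G$ is open, or closed, exactly when its preimages under all elementary maps are. In particular, translations are homeomorphisms. Since $p$ remains a quotient map over open sets and over closed sets, we also have:

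**(W)** *A map $\varphi$ defined on an open or closed set $Y\subseteq G$ is continuous if $\varphi\circ f$ is continuous for every elementary $f$ with values in $Y$.*

**Lemma 2.1.** *If $\{1\}$ is closed in a word topology, then $G$ is a $k_\omega$ topological group.*

*Proof.* The map $(z,z')\mapsto p(z)^{-1}p(z')$ is elementary on each summand of $Z^2$. So the relation $p(z)=p(z')$ is closed. Hence $G$ is $k_\omega$ and $p\times p$ is a quotient map. Concatenation and inversion of words therefore descend to continuous maps. ∎

We also use the fact that a map with closed graph into a compact space is continuous.

## 3. The Gauss decomposition

In this section $G$ has a rank one topology and $B_\pm$ are KP-closed. Let $\pi_{\pm s}\colon U_\pm\to U_{\pm s}$ be the projections given by (G2).

**Lemma 3.1.** *If $f\colon X\to U_\pm$ is elementary, then $\pi_{\pm s}\circ f$ is continuous as a map into $L_s$.*

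*Proof.* By symmetry, take the sign $+$. Identify the set $P_s(c_+)$ with the space $Y=L_s/TU_s$, which is compact by (R3). Define $\varphi\colon X\to Y$ by
$$\varphi(x)=f(x)\dot sc_+=\pi_s(f(x))\,\dot sc_+ .$$
The preimage in $X\times L_s$ of the graph of $\varphi$ is
$$\{(x,l): l^{-1}f(x)\dot s\in B_+\}.$$
This set is closed, because $(x,l)\mapsto l^{-1}f(x)\dot s$ is elementary. Since $X\times L_s\to X\times Y$ is an open surjection, the graph is closed. So $\varphi$ is continuous.

By (R2), the map $a\mapsto a\dot sc_+=\dot s(\dot s^{-1}a\dot s)c_+$ embeds $U_s$ in $Y$. The lemma follows. ∎

**Proposition 3.2.** *Let $f\colon X\to G$ be elementary, with $f(x_0)\in\Omega$. On a neighbourhood of $x_0$ we can write $f=u\,t\,v$, where $u$ and $v$ are elementary with values in $U_-$ and $U_+$, and $t$ is a continuous map into $T$ with its given topology.*

*Proof.* Write $f(x_0)=u_0t_0v_0$. After replacing $f$ by $u_0^{-1}fv_0^{-1}t_0^{-1}$, we may assume that $f(x_0)=1$.

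We work with germs at $x_0$ that take the value $1$ at $x_0$. For a subgroup $Y\le G$, let $\mathcal E(Y)$ be the group of such germs that are represented, on some neighbourhood, by an elementary map with values in $Y$. For $Y\le L_s$, let $\mathcal C(Y)\le\mathcal E(Y)$ be the group of such germs of continuous maps into $Y\subseteq L_s$. Put
$$N=\mathcal E(U_-)\,\mathcal C(T)\,\mathcal E(U_+).$$
We must show that $\mathcal E(G)\subseteq N$.

Fix $s\in S$. Lemma 3.1 gives
$$\mathcal E(U_-)=\mathcal E(V_{-s})\,\mathcal C(U_{-s}),\qquad \mathcal E(U_+)=\mathcal C(U_s)\,\mathcal E(V_s).$$
By (R2), $\mathcal C(U_{-s})\,\mathcal C(T)\,\mathcal C(U_s)=\mathcal C(L_s)$. Therefore
$$N=\mathcal E(V_{-s})\;\mathcal C(L_s)\;\mathcal E(V_s).\tag{1}$$

Since $L_s$ normalizes $V_{\pm s}$, equation (1) has two consequences. First, $\mathcal C(L_s)$ normalizes $\mathcal E(V_{-s})$, so $\mathcal C(L_s)N=N$. Second, each constant $l\in L_s$ normalizes all three factors, so $lNl^{-1}=N$.

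The set $N$ does not depend on $s$, and the $L_s$ generate $G$. Hence $gNg^{-1}=N$ for all $g\in G$, and so
$$\big(g\,\mathcal C(L_s)\,g^{-1}\big)\,N=N\qquad(g\in G,\ s\in S).\tag{2}$$

Now write $f=f_1\cdots f_n$, with $f_i$ continuous into $L_{s_i}$. Put $y_i=f_i\cdot f_i(x_0)^{-1}\in\mathcal C(L_{s_i})$ and $g_i=f_1(x_0)\cdots f_i(x_0)$. Since $g_0=g_n=1$,
$$f=\prod_{i=1}^n g_{i-1}\,y_i\,g_{i-1}^{-1}.$$
As $1\in N$, equation (2) gives $f\in N$. ∎

**Proof of (a)⇒(b) in Theorem B.** By Proposition 3.2, the preimage of $\Omega$ under every elementary map is open. So $\Omega$ is open. By (W) and the same proposition, the three components of $m^{-1}$ are continuous on $\Omega$. The middle one is continuous for the given topology of $T$, so $G$ induces that topology on $T$.

Since $T=B_+\cap B_-$ is closed and Hausdorff, $\{1\}$ is closed in $G$. By Lemma 2.1, $G$ is a $k_\omega$ group. Thus $m$ is continuous, and hence an open embedding. ∎

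Conversely, under (b) the groups $B_\pm$ are closed in the open set $\Omega$. Locally closed subgroups are closed, so (b) implies (a). Also (c) implies (a), since points of $\Delta_\pm$ are then closed.

## 4. The twin building

We finish the proof of Theorem B. Assume (a), and hence (b). The group $G$ acts continuously on $\Delta_\pm$, and the natural maps between its coset spaces are open.

**Local sections.** By (b), $u\mapsto uc_+$ is a homeomorphism from $U_-$ onto the open set of chambers opposite $c_-$. The same holds with the signs exchanged. So the maps $G\to\Delta_\pm$ have local sections.

For an opposite pair $(c,d)$ near $(c_+,c_-)$, write $c=uc_+$ with $u\in U_-$. Then $u^{-1}d$ is opposite $c_+$, so $u^{-1}d=vc_-$ with $v\in U_+$. The element $uv$ depends continuously on $(c,d)$ and maps $(c_+,c_-)$ to $(c,d)$. Translating this section gives a local section through any prescribed element of $G$.

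**(TTB1), (TTB5), (TTB6).** These hold because, respectively, $B_\pm$ are closed, $\{(g,h):h^{-1}g\in\Omega\}$ is open, and $G/B_\pm\to G/Q_J^\pm$ is open.

In the next three steps we treat the sign $+$. The other sign is symmetric.

**(TTB3), (TTB4).** By (R3), $Q_s^+=C_sB_+$. For a reduced expression $w=s_1\cdots s_n$ we get
$$E_{\le w}(c_+)=Q^+_{s_1}\cdots Q^+_{s_n}c_+=C_{s_1}\cdots C_{s_n}c_+ .$$
This set is compact. In particular, panels and balls are compact. If $f\colon X\to G$ is elementary, then $f(X)c_+$ lies in a ball, hence in some $E_{\le w}(c_+)$. This gives (TTB3).

**(TTB1+).** The residue $Q_J^+c_+$ meets $E_{\le w}(c_+)$ in the union of the finitely many compact sets $E_{\le v}(c_+)$ with $v\in W_J$ and $v\le w$. By (TTB3) the residue is closed. So $Q_J^+$ is closed and $G/Q_J^+$ is Hausdorff.

**(TTB7).** Let $q_s\colon\Delta_+\to\mathcal V_s^+$ be the projections. The map $\iota=(q_s)_s$ is continuous and injective. Its target is the direct limit of the compact sets $\prod_sq_s(E_{\le w}(c_+))$. An element $v\in W$ is determined by its cosets $vW_{S\setminus\{s\}}$. So the preimage of each of these compact sets is a closed subset of a ball, and is compact. Hence $\iota$ is a closed embedding.

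**(TTB2++).** We first show that, for a convergent net $(x_i,d_i)\to(x,d)$ of pairs of chambers of opposite signs,
$$\ell(\delta^*(x_i,d_i))\le\ell(\delta^*(x,d))\quad\text{eventually}.\tag{3}$$
Put $k=\ell(\delta^*(x,d))$. There is a chamber $e$ opposite $x$ at gallery distance $k$ from $d$. Using a local section, write $d_i=h_id$ with $h_i\to1$. By (TTB5), $h_ie$ is eventually opposite $x_i$. It has distance $k$ from $d_i$, and one step of a gallery changes the length of a codistance by at most one. This proves (3).

Now let $(c_i,d_i)\to(c,d)$ in $\Delta_w$. On $P_s(c)$, the function $\delta^*(\cdot,d)$ takes the values $w$ and $sw$. It takes the longer one only at the co-projection of $d$. If $sw<w$, the co-projections are $c_i$ and $c$, and there is nothing to prove.

Suppose $sw>w$, and put $x_i=\operatorname{proj}^*_{P_s(c_i)}(d_i)$. Write $c_i=g_ic$ with $g_i\to1$. Then $g_i^{-1}x_i$ lies in the compact panel $P_s(c)$. So every subnet of $(x_i)$ has a further subnet converging to some $x\in P_s(c)$. By (3), $\ell(\delta^*(x,d))\ge\ell(sw)$, which forces $x=\operatorname{proj}^*_{P_s(c)}(d)$. Thus $(x_i)$ converges to this chamber. Theorem B is proved. ∎

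**Proof of Corollary D.** The KP topology is finer than $\tau$, so Theorem B applies. The $\tau$-quotient topology on $\Delta_\pm$ is Hausdorff and coarser than the KP-quotient topology. The two therefore agree on the compact balls.

Let $g_i\to g$ in $(G_n,\tau)$. Then $(g_ic_+,g_ic_-)\to(gc_+,gc_-)$ in the KP-quotient topology. A local section gives a KP-convergent net $h_i\to g$ with $t_i=h_i^{-1}g_i\in T$ eventually. Now $t_i\to1$ for $\tau$, hence in $T$. So $g_i=h_it_i\to g$ in the KP topology.

The last assertion holds because every elementary map has its image in some $G_n$. ∎

## 5. Proof of Theorem A

Let $\mathbf L$ be a connected reductive $F$-group of semisimple $F$-rank one, with two opposite minimal parabolic $F$-subgroups $\mathbf Q^\pm$. Multiplication onto the big cell is an open immersion of varieties, and $\mathbf L(F)/\mathbf Q^+(F)=(\mathbf L/\mathbf Q^+)(F)$ is compact [BoT]. So the $\sigma$-compact locally compact group $\mathbf L(F)$ satisfies (R2) and (R3).

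### Split groups

Here $T=\operatorname{Hom}(\Lambda,F^\times)$ for a lattice $\Lambda$ of finite rank. The group $L_s$ is the quotient of $\mathrm{SL}_2(F)\rtimes T$ that identifies $\operatorname{diag}(r,r^{-1})$ with $\alpha_s^\vee(r)$. It is the group of $F$-points of the split reductive group with root datum $(\Lambda,\pm\alpha_s,\pm\alpha_s^\vee)$. The analytic topologies thus form a rank one topology.

The maps $\mathrm{SL}_2(F)\rtimes T\to L_s$ are open surjections, and torus factors can be moved continuously to the left of a word. So our KP topology is the final topology of the maps $T\times\mathrm{SL}_2(F)^n\to G$, as in [HKM, §7.3].

It remains to see that $B_\pm$ are closed. This is shown in [HKM, §7.4] without two-sphericity, and we recall the argument.

The adjoint representation [Ré, 9.5] acts on an $F$-space $\mathcal U$ graded by the abstract root lattice. The torus acts by characters on the homogeneous components. A real root group $U_\alpha$ acts by a locally finite exponential series, whose $k$-th term raises degrees by $k\alpha$. A representative $\dot w$ of $w$ maps degree $\beta$ to degree $w\beta$.

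Each vector therefore lies in a finite-dimensional continuous $L_s$-submodule. By induction on the number of factors:

**(★)** *For elementary $f$ and $v\in\mathcal U$, the map $x\mapsto\operatorname{Ad}(f(x))v$ is a continuous map into a finite-dimensional subspace.*

Let $\mathcal U^+$ be the sum of the components whose degree is a non-negative combination of simple roots, and define $\mathcal U^-$ similarly. Then
$$B_\pm=\{g:\operatorname{Ad}(g)\,\mathcal U^\pm\subseteq\mathcal U^\pm\}.\tag{4}$$
Indeed, for the sign $+$, the right side is a monoid containing $B_+$. It contains no $\dot w$ with $w\ne1$, because $\dot w$ sends some Chevalley generator $e_s$ to a non-zero vector of degree $w\alpha_s<0$. The Bruhat decomposition gives (4). The other sign is symmetric.

By (★) and (4), $B_\pm$ are closed, and Theorem B applies.

### Almost split groups

We use almost split groups in the sense of Rémy's Galois descent [Ré, Chapters 11–12]. Thus $G$ is the group of Galois-fixed points in a split Kac–Moody group $\tilde G$ over a finite Galois extension $F'/F$, and the Galois action preserves each half of the twin building. We exclude the trivial case of relative rank zero.

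We need the following results of that theory ([Ré, 12.3–12.6]; see also [Rou, §2]). The group $G$ has an RGD system. After a conjugation in $\tilde G$, there are spherical types $J_0\subset J_s$ of $\tilde G$, with standard Levi subgroups $\tilde L_{J_0}\subset\tilde L_{J_s}$, such that:

* $B_\pm=G\cap\tilde Q^\pm_{J_0}$;
* the Galois action defines $F$-forms of the reductive groups $\tilde L_{J_0}$ and $\tilde L_{J_s}$, whose groups of $F$-points are $T$ and $L_s$;
* the second form has semisimple $F$-rank one, and $T\ltimes U_{\pm s}$ are the Levi decompositions of the $F$-points of two opposite minimal parabolic $F$-subgroups.

So the analytic topologies again form a rank one topology.

The inclusion $\tilde L_{J_s}\to\tilde G$ is continuous. Indeed, it is a homomorphism into a topological group, and on the big cell it is a finite product of torus and root group coordinates. Hence each $L_s\to\tilde G$ is continuous, and so $G\to\tilde G$ is continuous for the two KP topologies. By the split case, $\tilde Q_{J_0}^\pm$ is closed. Thus $B_\pm$ are closed in $G$, and Theorem B applies.

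This proves parts 1 and 2.

### Connectedness

If $F$ is archimedean, the root groups are connected. They generate a connected subgroup that is transitive on $\Delta_\pm$.

If $F$ is non-archimedean and $G$ is split, then by (★) the matrix coefficients of $\operatorname{Ad}$ are constant on the identity component. By (4), this component lies in the totally disconnected group $T$, so it is trivial. An almost split group injects continuously into a split one. This proves part 3. ∎

## 6. Proof of Theorem C

Uniqueness follows from the local-to-global principle [HKM, §3.4]: an abstract isomorphism of strong topological twin buildings is continuous if it is continuous on the panels through one chamber. We prove existence. We may take $G$ to be the subgroup of $\operatorname{Aut}(\Delta)$ generated by the root groups. It is then generated by the $U_{\pm s}$.

### 6.1. Rank two data

In this section $J$ is a two-element subset of $S$. We call it an *edge* if $W_J$ is irreducible. Put $X_J=\langle U_s,U_{-s}:s\in J\rangle$. Let $U_J$ and $U_{-J}$ be generated by the root groups of the positive and the negative roots of $W_J$, respectively. For $s\in J$, put $V^J_{\pm s}=U_{\pm J}\cap V_{\pm s}$. These two groups are normalized by $L_s$.

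Let $J$ be an edge, and let $R_J$ be the $J$-residue of $c_+$. By hypothesis, $R_J$ is the building of the group $\Gamma_J$ of rational points of an adjoint simple group over a local field. The root groups of a Moufang polygon are determined by its geometry. So the action on $R_J$ defines a homomorphism
$$\rho_J\colon X_J\to\Gamma_J .$$
It maps $U_{\pm J}$ isomorphically onto the unipotent radicals of two opposite minimal parabolic subgroups. We use it to topologize $U_{\pm J}$.

For $s\in J$, the orbit maps
$$U_s\to P_s(c_+)\setminus\{c_+\},\qquad U_{-s}\to P_s(c_+)\setminus\{\dot sc_+\}\tag{5}$$
are homeomorphisms. Hence the topology of $U_{\pm s}$ does not depend on the edge containing $s$.

If $J=\{s,r\}$ is not an edge, then $\langle U_s,U_{-s}\rangle$ commutes with $\langle U_r,U_{-r}\rangle$. We give $U_{\pm J}=U_{\pm s}\times U_{\pm r}$ the product topology.

For every $J=\{s,r\}$, the group $U_{\pm J}$ is $\sigma$-compact and locally compact, and it is the topological semidirect product $U_{\pm s}\ltimes V^J_{\pm s}$. It is generated by $U_{\pm s}$ and $U_{\pm r}$. For an edge, this is equivalent to the connectedness of the set of chambers opposite a given chamber, which holds in every infinite Moufang polygon [AVM]. By Baire's theorem, some finite product of compact subsets of the two generating groups has non-empty interior. Therefore:

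**(K)** *Every compact subset of $U_{\pm J}$ lies in a finite product of compact subsets of $U_{\pm s}$ and $U_{\pm r}$.*

Give $G$ the word topology of the groups $U_{\pm s}$.

### 6.2. The Borel subgroups are closed

Fix an ultrafilter on a set $I$, and write ${}^*Y$ for the ultrapower of a set $Y$. If $Y$ is one of the topological groups $U_{\pm s}$, $U_{\pm J}$, $V^J_{\pm s}$, put
$$\hat Y=\{(y,\lim y): y\in{}^*Y\text{ converges in }Y\}\le{}^*G\times G.$$
By local compactness and (K), for $J=\{s,r\}$ we have
$$\hat U_{\pm J}=\langle\hat U_{\pm s},\hat U_{\pm r}\rangle=\hat V^J_{\pm s}\,\hat U_{\pm s}.\tag{6}$$

Define
$$H_s=\langle\hat U_s,\hat U_{-s}\rangle,\qquad H_J=\langle H_s:s\in J\rangle,\qquad H=\langle H_s:s\in S\rangle.$$
Let $\Theta$ be the group of elements of $H\cap({}^*T\times T)$ that normalize every $\hat U_{\pm s}$. It normalizes each $H_s$. By (6) it also normalizes $\hat V^J_{\pm s}=\hat U_{\pm J}\cap({}^*V_{\pm s}\times V_{\pm s})$.

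If $J$ is an edge containing $s$, then $\rho_J(x)$ converges to $\rho_J(g)$ for every $(x,g)\in H_s$. If $J=\{s,r\}$ is not an edge, then $H_s$ centralizes $\hat U_{\pm r}$. Since every $s$ lies in an edge, it follows that
$$H_s\text{ normalizes every }\hat V^J_{\pm s},\qquad H_s\cap({}^*T\times T)\subseteq\Theta.\tag{7}$$

**Step 1: $H_s\Theta=\hat U_s\hat U_{-s}\hat U_s\Theta$.**

Let $h=(x,g)\in H_s$. For each $d\in P_s(c_+)$, the family $xd$ converges to $gd$. Choose a constant $u\in U_s$ with $u^{-1}gc_+\neq\dot sc_+$. By (5), there is $b\in\hat U_{-s}$ such that both coordinates of $h'=b^{-1}u^{-1}h$ fix $c_+$. By (5) again, there is $a\in\hat U_s$ such that both coordinates of $a^{-1}h'$ fix $c_+$ and $\dot sc_+$. The stabilizer of these two chambers in $L_s$ is $T$. So $a^{-1}h'\in\Theta$ by (7).

**Step 2: $H_J\subseteq\hat U_J\hat U_{-J}\hat U_J\Theta$.**

This is Tavgen's rank reduction argument [Ta]. For each $s\in J$, equations (6) and (7) and Step 1 show that the right side equals
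$$\hat V^J_s\,\hat V^J_{-s}\,\hat V^J_s\,H_s\Theta .$$
So it is stable under left multiplication by $H_s$, for both $s\in J$. It also contains $1$.

**Step 3: Let $D=\langle\hat U_s:s\in S\rangle\,\Theta$. Then each $H_sD$ is a group.**

Let $D^s$ be generated by the $\hat V^J_s$ with $s\in J$. By (6), $D^s\le D$. The group $D^s$ contains $\hat U_r$ for all $r\ne s$, and it is normalized by $H_s$ and $\Theta$. Hence $D=D^s\hat U_s\Theta$, and $H_sD=D^sH_s\Theta$ is a group.

**Step 4: If $(x,g)\in H$ and $x\in{}^*B_+$, then $g\in B_+$.**

We use a covering argument in the manner of Tits [Ti]. Make $H/D$ a chamber system by calling $hD$ and $h'D$ $s$-adjacent when $h^{-1}h'\in H_sD$. It is connected. By Step 3, the $J$-residue of $D$ is $H_JD/D$.

Let $\Delta^b$ be the set of elements of ${}^*\Delta_+$ at bounded distance from $c_+$. Balls in $W$ are finite, so the Weyl distance of two such elements is a well-defined element of $W$. The building axioms pass to $\Delta^b$, which is thus a building of type $(W,S)$. Since $D\le{}^*B_+\times B_+$, there is an $H$-equivariant morphism
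$$\pi\colon H/D\to\Delta^b,\qquad(x,g)D\mapsto xc_+ .$$

The map $\pi$ is surjective on panels. Indeed, any $y\in{}^*P_s(c_+)$ converges, by compactness. Write its limit as $gc_+$ with $g\in\langle U_s,U_{-s}\rangle$. By (5), $y=gac_+$ for some $a\in{}^*U_{-s}$ converging to $1$.

The map $\pi$ is injective on rank two residues. Indeed, let $h\in H_J$ have its first coordinate in ${}^*B_+$, and write $h=aba'\theta$ as in Step 2. The first coordinate of $b$ lies in ${}^*(U_-\cap B_+)=1$. So $b=1$ and $h\in D$.

Thus $\pi$ maps every rank two residue isomorphically onto a rank two residue; that is, $\pi$ is a 2-covering. Buildings are simply 2-connected [Ro, Theorem 4.3], so $\pi$ is bijective. Hence $x\in{}^*B_+$ implies $(x,g)\in D$, and so $g\in B_+$.

**Conclusion.** Let $f\colon X\to G$ be elementary, and let $x_0$ lie in the closure of $I=f^{-1}(B_+)$. Take an ultrafilter on $I$ converging to $x_0$. Then $(f|_I,f(x_0))\in H$, and Step 4 gives $f(x_0)\in B_+$. So $B_+$ is closed.

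There is an $L_s$-equivariant bijection $P_s(c_-)\to P_s(c_+)$ sending $c_-$ to $\dot sc_+$. Topologize $P_s(c_-)$ by this bijection. The same argument with the signs exchanged shows that $B_-$ is closed.

### 6.3. End of the proof

Since $G$ acts faithfully, $\{1\}$ is the intersection of the conjugates of $B_+$ and $B_-$. By Lemma 2.1, $G$ is a $k_\omega$ group. The spaces $\Delta_\pm$ are Hausdorff.

Let $J$ be an edge. By (K), the inclusion $U_{-J}\to G$ is continuous on compact sets, hence continuous. So $R_J\to\Delta_+$ is continuous on the open cell $U_{-J}c_+\cong U_{-J}$. By transitivity of $X_J$, it is continuous everywhere. As $R_J$ is compact, $\Delta_+$ induces the given topology on $R_J$. The same argument, with $U_s$ and $\langle U_s,U_{-s}\rangle$, shows that $\Delta_-$ induces the topology just defined on $P_s(c_-)$.

Give $L_s$ the subspace topology from $G$. It is the stabilizer of two compact panels, so it is closed, and hence $k_\omega$. We check the three conditions.

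* (R1) is clear.
* The set $U_{-s}TU_s=\{l\in L_s:lc_+\ne\dot sc_+\}$ is open in $L_s$. If $l=atb$ lies in it, then $ac_+=lc_+$ and $b^{-1}c_-=l^{-1}c_-$. By (5), $a$ and $b$ depend continuously on $l$, and then so does $t$. This is (R2).
* Let $C$ be a compact identity neighbourhood in $U_{-s}$. Finitely many $L_s$-translates of $Cc_+$ cover $P_s(c_+)$. This gives (R3).

Words in the $U_{\pm s}$ are words in the $L_s$. Conversely, the product maps of the $L_s$ are continuous for our group topology. So our topology is the KP topology of this rank one topology, and Theorem B completes the proof. ∎

## 7. Proof of Corollary E

Let $\theta$ be the Cartan–Chevalley involution, composed with complex conjugation if $F=\mathbb C$. Put $K=G^\theta$ and $A=\operatorname{Hom}(\Lambda,\mathbb R_{>0})$. Then $T=M\times A$, where $M=K\cap T$ is compact. Let $K_s\le K\cap L_s$ be the image of $\mathrm{SO}_2$ or $\mathrm{SU}_2$, so that $Q_s^\pm=K_sB_\pm$. Then
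$$L_{s_1}\cdots L_{s_n}\subseteq(K_{s_1}\cdots K_{s_n}M)\,AU_+ .\tag{8}$$
Since $\theta$ interchanges $B_\pm$ and inverts $A$, we have $K\cap AU_+=1$. So the Iwasawa map is a continuous bijection.

By Theorem A, $AU_+$ is closed and homeomorphic to $A\times U_+$. Let $f$ be elementary. By (8), its $K$-component takes values in a compact set. Its graph $\{(x,k):k^{-1}f(x)\in AU_+\}$ is closed, so it is continuous. By (W), the inverse of the Iwasawa map is continuous.

It remains to contract $U_+$. For $0<r\le1$, let $\sigma_r$ be the diagonal automorphism of $G$ that fixes $T$ and multiplies the parameter of each $U_{\pm s}$ by $r^{\pm1}$. Put $\sigma_0(u)=1$ for $u\in U_+$. We claim that $(r,u)\mapsto\sigma_r(u)$ is continuous on $[0,1]\times U_+$.

The subgroup $U_+$ is closed, and the product of a quotient map with the identity of $[0,1]$ is a quotient map. So it suffices to treat $h(r,x)=\sigma_r(f(x))$, where $f\colon X\to U_+$ is elementary, with factors in $L_{s_1},\dots,L_{s_n}$.

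For homogeneous $v\in\mathcal U$, write $\operatorname{Ad}(f(x))v=v+\sum_{j>0}v_j(x)$, where the height of $v_j(x)$ exceeds that of $v$ by $j$. Then
$$\operatorname{Ad}(h(r,x))v=v+\sum_{j>0}r^jv_j(x)\qquad(0\le r\le1).$$
So $h$ satisfies the conclusion of (★). By (4), the set
$$\{(r,x,k_1,\dots,k_n):(k_1\cdots k_n)^{-1}h(r,x)\in B_-\}\subseteq[0,1]\times X\times\textstyle\prod_iK_{s_i}$$
is closed. It projects onto $[0,1]\times X$, because $h(r,x)\in L_{s_1}\cdots L_{s_n}$.

Given a closed set $Y\subseteq\Delta_-$, impose the further closed condition $k_1\cdots k_nc_-\in Y$ and project along the compact factor. This shows that $\{(r,x):h(r,x)c_-\in Y\}$ is closed. Thus $(r,x)\mapsto h(r,x)c_-$ is continuous. Since $u\mapsto uc_-$ embeds $U_+$ in $\Delta_-$, the map $h$ is continuous. Hence $U_+$ is contractible. As $A$ is also contractible, $K$ is a deformation retract of $G$. ∎
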